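\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Discretely and rotated self-similar solutions]{Smooth forward discretely and rotated self-similar solutions of the Navier--Stokes equations in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global smooth solutions of the incompressible Navier--Stokes equations in every dimension $n\geq3$ for large data with a discrete or rotated scaling symmetry. For each $M$ there is $\lambda_*>1$ with the following property. If $|u_0(x)|\leq M/|x|$ and $u_0(x)=\lambda Q^Tu_0(\lambda Qx)$ for one factor $\lambda\in(1,\lambda_*)$ and one orthogonal matrix $Q$, then $u_0$ has a solution with the same symmetry which is smooth for $t>0$ and bounded by $K/(|x|+\sqrt t)$. The constants $\lambda_*$ and $K$ depend only on $n$ and $M$. In particular, smooth rotated self-similar solutions exist for every amplitude and every rotation speed, with a bound independent of the speed. For $n\geq4$, earlier results of this kind required exactly homogeneous data. We also obtain local smooth solutions, including Leray--Hopf solutions, for data with one large singularity of the above type. The main step is an a priori estimate for the rotated Leray system, whose Bernoulli function does not obey the maximum principle. A compactness argument on the set of symmetry groups then carries the Leray--Schauder degree over to time-periodic profiles.
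\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq3$. We study the Navier--Stokes system with unit viscosity,
\begin{equation}\label{NS}
\left.\begin{aligned}
u_t+u\cdot\nabla u-\Delta u+\nabla p&=0\\
\dive u&=0
\end{aligned}\right\}\quad\text{in }\R^n\times(0,\infty),
\qquad u(\cdot,0)=u_0.
\end{equation}
Each element $g=(\lambda,Q)$ of the group $\mathbb G=(0,\infty)\times O(n)$ maps solutions to solutions through
\[
(g\cdot u)(x,t)=\lambda Q^Tu(\lambda Qx,\lambda^2t),\qquad
(g\cdot u_0)(x)=\lambda Q^Tu_0(\lambda Qx).
\]
We call $\lambda$ the \emph{factor} of $g$. A solution or a datum is called
\begin{itemize}
\item \emph{self-similar} if it is invariant under $(\lambda,I)$ for all $\lambda>0$;
\item \emph{rotated self-similar}, with generator $A=-A^T$, if it is invariant under $(e^s,e^{sA})$ for all $s\in\R$;
\item \emph{discretely self-similar} if it is invariant under one element $(\lambda,I)$ with $\lambda>1$;
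\item \emph{rotated discretely self-similar} if it is invariant under one element $(\lambda,Q)$ with $\lambda>1$.
\end{itemize}
In the variables $x/\sqrt t$ and $\log t$, these are steady states, rotating waves, periodic orbits and relative periodic orbits. The basic question is whether a large invariant datum has a smooth solution with the same invariance.

Small data are covered by the contraction principle \cite{CP}. For large data in $\R^3$, smooth self-similar solutions were obtained by Jia and \v Sver\'ak \cite{JS14}, and by another method by Korobkov and Tsai \cite{KT}. Tsai \cite{Tsai} constructed smooth discretely self-similar solutions when the factor is close to $1$; see also \cite{KMT}. Bradshaw and Tsai constructed weak solutions for arbitrary factors \cite{BT1} and treated the two rotated classes \cite{BT2}. For the plane we refer to \cite{GLX}.

Higher dimensions were reached only recently, and only in the first of the four classes. Lai, Miao and Zheng \cite{LMZ} constructed weak self-similar solutions for $3\leq n\leq5$ and proved regularity and decay for $n=4$. Lai, Zhang and Zheng \cite{LZZ} then found smooth self-similar solutions for all $n\geq5$ and all homogeneous data that are $C^3$ on the sphere. Their proof rests on the maximum principle for the Bernoulli function of a steady profile. This principle is not available in the other three classes, which are the subject of this paper.

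\subsection{Existence of smooth invariant solutions for $n\geq3$}

Let $\D_M$ be the set of measurable vector fields $u_0$ such that
\[
\dive u_0=0\ \text{ in the sense of distributions},\qquad |u_0(x)|\leq M/|x|.
\]
Let $X$ be the Banach space of continuous fields on $\R^n\times(0,\infty)$ with finite norm
\[
\|u\|_X=\sup\varrho|u|,\qquad \varrho(x,t)=|x|+\sqrt t.
\]
With $\PP$ the Leray projection, a \emph{mild solution} of \eqref{NS} is a solution of
\begin{equation}\label{mild}
u=e^{t\Delta}u_0+\B(u,u),\qquad
\B(u,v)(t)=-\int_0^te^{(t-s)\Delta}\PP\dive(u\otimes v)(s)\dd s.
\end{equation}

It is easy to see why a factor close to $1$ helps when $n=3$. The energy inequality gives a time at which the $H^1$ norm is under control. This norm is subcritical, so the solution stays bounded on an interval of definite length, and that interval contains a whole period. For $n=4$ the $H^1$ norm is critical and gives no definite length. For $n\geq5$ it is supercritical. Our main theorem says that the conclusion holds nevertheless.

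\begin{theorem}\label{thm-main}
Let $n\geq3$ and $M>0$. There exist $\lambda_*>1$ and $K<\infty$, depending only on $n$ and $M$, with the following property. Let $\G$ be any subgroup of $\mathbb G$ containing an element with factor in $(1,\lambda_*)$, and let $u_0\in\D_M$ be $\G$-invariant. Then \eqref{NS} has a $\G$-invariant mild solution $u\in C^\infty(\R^n\times(0,\infty))$ satisfying
\begin{equation}\label{main-bound}
|u(x,t)|\leq\frac{K}{|x|+\sqrt t},\qquad
\big|u(x,t)-e^{t\Delta}u_0(x)\big|\leq\frac{K\sqrt t}{(|x|+\sqrt t)^2}.
\end{equation}
\end{theorem}

By \eqref{main-bound}, $u(t)\to u_0$ in $L^q_{\rm loc}$ for $1\leq q<n$ as $t\to0$.

\begin{remark}
The theorem covers all rotated self-similar data in $\D_M$, with $K$ independent of the generator. It also covers all rotated discretely self-similar data with $\lambda<\lambda_*$, with $\lambda_*$ independent of $Q$. An example is
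\[
u_0(x)=f(\log|x|)\,\frac{\sigma(x/|x|)}{|x|},
\]
where $\sigma$ is a bounded divergence-free tangent field on $\mathbb S^{n-1}$ and $f$ is a bounded measurable function of short period. The oscillation of $f$ need not be small, so $u_0$ need not be close to a homogeneous field in the norm $\sup|x||u_0|$.
\end{remark}

\begin{remark}\label{rem-sharp}
We do not treat large factors. In fact, Theorem \ref{thm-main} with $\lambda_*=\infty$ would imply global regularity for every divergence-free $a\in C_c^\infty(\R^n)$. To see this, translate $a$ so that its support avoids the origin, and let $\lambda\to\infty$ in the data $\sum_{j\in\mathbb Z}\lambda^ja(\lambda^jx)$. By Lemma \ref{lem-kernel}, a subsequence of the solutions converges to a mild solution in $X$ with datum $a$. It satisfies the energy equality (argue as in Section \ref{S3}, with $w=0$), so it extends the local strong solution to all times. We also do not settle the question, raised in \cite{LZZ}, whether every weak self-similar solution obeying the energy inequality is smooth when $n\geq5$.
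\end{remark}

\subsection{A priori regularity and decay estimates for the rotated Leray system}

Suppose that $u$ is rotated self-similar with generator $A$, and put $(U,P)=(u,p)(\cdot,1)$. Then
\begin{equation}\label{RSS}
u(x,t)=\frac1{\sqrt t}\,Q_tU\Big(\frac{Q_t^Tx}{\sqrt t}\Big),\qquad Q_t=e^{\frac12A\log t}.
\end{equation}
With $S=\frac12(I+A)$, the profile solves the rotated Leray system
\begin{equation}\label{Leray}
\left.\begin{aligned}
-\Delta U-Sy\cdot\nabla U-S^TU+U\cdot\nabla U+\nabla P&=0\\
\dive U&=0
\end{aligned}\right\}\quad\text{in }\R^n.
\end{equation}
We introduce the vorticity matrix, the drift and the Bernoulli function,
\begin{equation}\label{defs}
\Omega_{ij}=\partial_jU_i-\partial_iU_j,\qquad b=U-Sy,\qquad
\Phi=P+\tfrac12|U|^2-Sy\cdot U.
\end{equation}
They are related by
\begin{equation}\label{Bern}
-\Delta\Phi+b\cdot\nabla\Phi=-\tfrac12|\Omega|^2+\tfrac12A:\Omega.
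\end{equation}
For $A=0$ this is the forward version of the identity of Ne\v cas, R\r u\v zi\v cka and \v Sver\'ak \cite{NRS}. For $A\neq0$ the right side has no sign. The same obstacle occurs for backward rotated profiles; see Pineau and Vicol \cite{PV}.

In the forward problem it can be overcome. The positive part of the right side is at most $C\min(1,|\Omega|)$, and the energy controls this function in $L^{2n}\cap L^\infty$. Since $\dive b=-n/2$ has a favorable sign, an upper bound for $\Phi$ follows without any bound on the size of $b$. This leads to the following estimate.

\begin{theorem}\label{thm-apriori}
Let $n\geq3$, $M>0$ and $A=-A^T$. There is $K_A=K_A(n,M,A)$ such that every mild solution $u\in X$ with datum in $\D_M$ which is rotated self-similar with generator $A$ satisfies $\|u\|_X\leq K_A$.
\end{theorem}

Several steps of the proof have known sources. The splitting of the datum is that of \cite{LMZ}. The comparison with the evolution of the truncated datum, the Morrey bound of order $\jp y^{2-4/n}$, and its use in an $A_2$-weighted energy estimate appear in \cite{LZZ} for $A=0$. The passage from a one-sided bound on the head pressure to Morrey bounds goes back to Frehse and R\r u\v zi\v cka \cite{FR} and Struwe \cite{Str}; see also \cite{SS}. To turn these bounds into smallness we use the equation for $(\Lambda-\Phi)^{1/2}$, where $\Lambda>\sup\Phi$, so no stationary regularity theorem is needed.

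For periodic profiles we prove no a priori bound. Degree theory needs less: it suffices to find one sphere in $X$ that contains no solution. As the factor tends to $1$, the symmetry groups accumulate at a closed subgroup of $\mathbb G$, which must contain a one-parameter group $(e^s,e^{sA})$. Solutions on the sphere of radius $K_A+1$ would then converge to a solution excluded by Theorem \ref{thm-apriori}. The argument is indirect and gives no explicit value of $\lambda_*$. A limit $\lambda\to1$ was used by Chae and Wolf \cite{CW} for the backward problem.

\subsection{Data without symmetry}

The solutions of Theorem \ref{thm-main} serve as local models for general data with a large singularity at one point.

\begin{theorem}\label{thm-local}
Let $u_0$ and $u$ be as in Theorem \ref{thm-main}, and let $a\in L^{2n}\cap L^\infty(\R^n)$ be divergence free. For some $T>0$ there is a mild solution $\tilde u$ with datum $u_0+a$ which is smooth on $\R^n\times(0,T)$ and satisfies $\tilde u-u\in C([0,T];L^{2n})$. If $u_0+a\in L^2$, then $\tilde u\in C([0,T];L^2)\cap L^2(0,T;H^1)$ and $\tilde u$ satisfies the energy equality.
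\end{theorem}

The proof is a Lyapunov--Perron argument, in the spirit of the localization of Jia and \v Sver\'ak \cite{JS15}. It requires no assumption on the spectrum of the linearization at $u$.

\medskip
\paragraph{\bf Notations}
We write $\jp x=(1+|x|^2)^{1/2}$ and $\|\cdot\|_q$ for the norm of $L^q(\R^n)$. The ball with center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. The Riesz transforms are $\mathcal R_i$, repeated indices are summed, and $(\dive F)_i=\partial_jF_{ij}$. The scaled local energy and the local maximal function are
\[
E(f;x,r)=r^{2-n}\int_{B_r(x)}|f|^2,\qquad
\mathcal Mf(x)=\sup_{0<r\leq1}r^{-n}\int_{B_r(x)}|f|.
\]
Unless stated otherwise, constants depend only on $n$ in Section \ref{S2}, on $n,M$ in Section \ref{S3}, and on $n,M,A$ in Section \ref{S4}. A constant that may depend on $\|u\|_X$ is written $C_u$.

\section{Preliminary}\label{S2}

\subsection{Kernel estimates and mild solutions}

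The operator $e^{\tau\Delta}\PP\dive$ is the convolution with a kernel $\mathcal K_\tau$ satisfying
\begin{equation}\label{Oseen}
|\nabla^k\mathcal K_\tau(z)|\leq C_k(|z|+\sqrt\tau)^{-n-1-k},\qquad k\geq0.
\end{equation}
We also use the classical subcritical regularity theory. A mild solution that is bounded in $L^{2n}$ on $(t_0,t_1)$ is smooth there and solves \eqref{NS} with $p=\mathcal R_i\mathcal R_j(u_iu_j)$. Each spatial derivative at time $t$ is bounded in $L^{2n}\cap L^\infty$ in terms of $t-t_0$ and the $L^{2n}$ bound. For these facts see \cite{Kato84,LR}. They apply to mild solutions in $X$, since $\|\varrho(\cdot,t)^{-1}\|_{2n}=Ct^{-1/4}$.

\begin{lemma}\label{lem-kernel}
{\rm(i)} For $\beta\in\{1,2\}$, $\delta\geq0$ and $\tau>0$,
\[
\int_{\R^n}\frac{\dd z}{(|z|+\sqrt\tau)^{n+1}(|x-z|+\delta)^{\beta}}
\leq\frac{C}{\sqrt\tau\,(|x|+\delta+\sqrt\tau)^{\beta}}.
\]
{\rm(ii)} There is $C_0$ such that, for $u_0\in\D_M$ and $u,v\in X$,
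\begin{equation}\label{bilinear}
\|e^{t\Delta}u_0\|_X\leq C_0M,\qquad
|\B(u,v)|\leq C_0\sqrt t\,\varrho^{-2}\|u\|_X\|v\|_X.
\end{equation}
{\rm(iii)} If $(u_j)$ is bounded in $X$, then $\B(u_j,u_j)$ is locally equicontinuous in $\R^n\times(0,\infty)$. If moreover the $u_j$ are mild solutions with data in $\D_M$, then a subsequence converges locally uniformly to a mild solution in $X$. Its datum belongs to $\D_M$ and is the distributional limit of the data.
\end{lemma}

\begin{proof}
(i) Put $d=|x|+\delta+\sqrt\tau$. The set where $|x-z|+\delta\geq d/2$ contributes at most $C\tau^{-1/2}d^{-\beta}$. On its complement $|z|+\sqrt\tau\geq d/2$ and $|x-z|\leq d$. Since $\beta<n$, this part contributes at most $Cd^{-1-\beta}\leq C\tau^{-1/2}d^{-\beta}$.

(ii) The heat kernel is bounded by $C\sqrt\tau(|z|+\sqrt\tau)^{-n-1}$, so the first bound is (i) with $\beta=1$ and $\delta=0$. For the second, take $\beta=2$, $\delta=\sqrt s$, $\tau=t-s$ and integrate in $s$.

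(iii) Let $|t-t_0|<\eta/2$ with $\eta<t_0/2$. The part of the integral in \eqref{mild} with $s>t_0-\eta$ is $O(\sqrt\eta)$ uniformly in $j$. The remaining part has uniformly bounded first derivatives in $(x,t)$, by \eqref{Oseen}. This proves equicontinuity. Now pass to a subsequence along which $|x|u_{0,j}$ converges weakly-$*$ in $L^\infty$. Then $e^{t\Delta}u_{0,j}$ converges locally uniformly. The last assertion follows from the Arzel\`a--Ascoli theorem and dominated convergence in \eqref{mild}.
\end{proof}

\subsection{Useful lemmas}

The first lemma is a form of Hedberg's inequality \cite{Hed}.

\begin{lemma}\label{lem-Hed}
If $f\in C^1(\R^n)$ and $E(f;x,r)\leq N^2$ for $0<r\leq1$, then
\[
|f(x)|^2\leq CN\Big(\mathcal M(\nabla f)(x)+\int_{B_1(x)}|f|\Big).
\]
\end{lemma}

\begin{proof}
Denote the bracket by $H$. For $r\leq1$, the value $f(x)$ differs from the mean of $f$ on $B_r(x)$ by at most $Cr\mathcal M(\nabla f)(x)$. Hence $|f(x)|\leq C(N/r+rH)$ for $r\leq1$, and also $|f(x)|\leq CH$. The first bound therefore holds for all $r>0$, and we optimize in $r$.
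\end{proof}

The second lemma replaces the maximum principle. Its constant does not depend on $b$.

\begin{lemma}\label{lem-max}
Let $b$ and $\Phi$ be smooth on $\R^n$, with $\dive b=-n/2$. Suppose that
\[
-\Delta\Phi+b\cdot\nabla\Phi\leq F,\qquad \limsup_{|y|\to\infty}\Phi(y)\leq k_0.
\]
Then $\Phi\leq k_0+C(\|F\|_{2n}+\|F\|_\infty)$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $k_0=0$ and $\|F\|_{2n}+\|F\|_\infty\leq1$. For $k>0$ the function $\theta_k=(\Phi-k)_+$ has compact support. Test the inequality with $\theta_1^{2n-1}$. The drift term equals $\frac14\int\theta_1^{2n}$, so $\|\theta_1\|_{2n}\leq4$. Thus $\alpha(k)=|\{\Phi>k\}|$ satisfies $\alpha(2)\leq4^{2n}$.

Testing with $\theta_k$ and using the Sobolev inequality gives
\[
\|\nabla\theta_k\|_2^2\leq\|\theta_k\|_1\leq C\|\nabla\theta_k\|_2\,\alpha(k)^{\frac12+\frac1n}.
\]
Therefore $(h-k)\alpha(h)\leq\|\theta_k\|_1\leq C\alpha(k)^{1+2/n}$ for $h>k\geq2$. We iterate this along the levels $2+L(1-2^{-j})$. If $L=L(n)$ is large, induction gives $\alpha(2+L(1-2^{-j}))\leq4^{2n}2^{-nj/2}$, and so $\alpha(2+L)=0$.
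\end{proof}

\section{Perturbed system}\label{S3}

In this section $u\in X$ is any mild solution with datum $u_0\in\D_M$. No symmetry is assumed.

\subsection{Decomposition of the solution}

Let $\chi\in C_c^\infty(B_2)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ on $B_1$, and let $\chi_R=\chi(\cdot/R)$ for $R\geq1$. Set
\[
v_0=\PP(\chi_Ru_0)=\chi_Ru_0+\nabla(-\Delta)^{-1}(u_0\cdot\nabla\chi_R),\qquad w_0=u_0-v_0.
\]
The function $u_0\cdot\nabla\chi_R$ has mean zero, is supported in $B_{2R}$, and is bounded by $C_nMR^{-2}$. Hence the gradient term is bounded by $C_nMR^{n-1}(R+|x|)^{-n}$, and $|w_0|\leq C_nM/(R+|x|)$.

By Lemma \ref{lem-kernel}(i), the bilinear map $\B$ has norm at most $C_n/R$ with respect to $\sup_{x,\,t\leq2}(R+|x|)|w|$. We fix $R=R(n,M)$ large. The contraction principle then gives a mild solution $w$ on $(0,2]$ with datum $w_0$, and
\begin{equation}\label{w}
|w(x,t)|\leq C\jp x^{-1},\qquad \sup_{1\leq t<2}\|\nabla w(t)\|_{2n}\leq C,\qquad
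|v_0(x)|\leq C|x|^{-1}\jp x^{1-n}.
\end{equation}
The difference $v=u-w$ is divergence free and solves
\begin{equation}\label{v}
v_t-\Delta v+u\cdot\nabla v+v\cdot\nabla w+\nabla\pi=0,\qquad
\pi=\mathcal R_i\mathcal R_j(v_iv_j+v_iw_j+w_iv_j).
\end{equation}
The next bound is used only to justify the energy identities.

\begin{lemma}\label{lem-qual}
We have $|v(x,t)|\leq C_u|x|^{-1}\jp x^{1-n}$ for $0<t\leq2$.
\end{lemma}

\begin{proof}
We show that $|v|\leq C_u|x|^{-1}\jp x^{-j}$ for $j=0,\dots,n-1$. This is clear for $j=0$, and for every $j$ when $|x|\leq1$. Suppose it holds for some $j\leq n-2$, and let $|x|\geq1$. We have
\[
v=e^{t\Delta}v_0-\int_0^t\mathcal K_{t-s}*F(s)\dd s,\qquad F=v\otimes u+w\otimes v,
\]
with $|F(z,s)|\leq C_u|z|^{-2}\jp z^{-j}$. Splitting the convolution at $|z|=|x|/2$ gives
\[
|\mathcal K_\tau*F|(x)\leq C_u\tau^{-1/2}|x|^{-2-j}+C|x|^{-n-1}\int_{B_{|x|}}|F|
\leq C_u\tau^{-1/2}|x|^{-2-j}
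\]
for $\tau\leq2$. The same splitting gives $|e^{t\Delta}v_0(x)|\leq C|x|^{-n}$. This proves the bound for $j+1$.
\end{proof}

\subsection{Estimates in the weighted space}

\begin{proposition}\label{prop-energy}
{\rm(i)} We have
\begin{equation}\label{energy}
\sup_{0<t<2}\|v(t)\|_2^2+\int_0^2\|\nabla v\|_2^2\dd t\leq C\|v_0\|_2^2\leq C.
\end{equation}
In particular, the only mild solution in $X$ with zero datum is $u=0$.

{\rm(ii)} Suppose that for some $N\geq1$,
\begin{equation}\label{hyp}
E(u(t);x,r)\leq N\jp x^2t^{-1+2/n}\qquad(x\in\R^n,\ 0<r\leq1,\ 0<t\leq1).
\end{equation}
Then $\int\jp x^{n-1}|v(x,1)|^2\dd x\leq C(n,M,N)$.
\end{proposition}

\begin{proof}
Let $\omega=1$ or $\omega=\jp x^{n-1}$. By Lemma \ref{lem-qual}, \eqref{bilinear} and dominated convergence, $v(t)\to v_0$ in $L^2(\omega)$ as $t\to0$. The weight $\jp x^{n-3}$ is in the Muckenhoupt class $A_2$, so the Riesz transforms are bounded on $L^2(\jp x^{n-3})$; see \cite[Chapter V]{Stein}. Thus
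\begin{equation}\label{pi}
\int|\pi|^2\jp x^{n-3}\leq C\int\big(|v|^4+|v|^2\big)\jp x^{n-3},
\end{equation}
and the right side is locally bounded for $t>0$.

Multiply \eqref{v} by $v\phi$, where $\phi=\omega\chi_L^2$. This gives
\begin{multline*}
\frac12\frac{\mathrm d}{\mathrm dt}\int|v|^2\phi+\int|\nabla v|^2\phi\\
=\int\Big[\tfrac12|v|^2(\Delta\phi+u\cdot\nabla\phi)+\pi\,v\cdot\nabla\phi+w\cdot(v\cdot\nabla)(v\phi)\Big].
\end{multline*}
Since $w$ is bounded, the term containing $\nabla v$ on the right is absorbed by Young's inequality. The terms with a derivative on $\chi_L$ vanish as $L\to\infty$, by Lemma \ref{lem-qual} and \eqref{pi}. With $Y=\int|v|^2\omega$ and $Z=\int|\nabla v|^2\omega$ we obtain, in integrated form on compact subintervals of $(0,2)$,
\begin{equation}\label{YZ}
Y'+Z\leq CY+C\int\big(|v|^2+|\pi|\big)|v||\nabla\omega|.
\end{equation}
In particular $Z$ is locally integrable.

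For $\omega=1$ the last term is absent, and Gronwall's inequality gives \eqref{energy}. If $u_0=0$, then $w=0$ and $v_0=0$, so $u=0$ for $t<2$. By rescaling, $u=0$ for all $t$.

Now take $\omega=\jp x^{n-1}$ and allow constants to depend on $N$. By \eqref{w}, the field $v$ also satisfies \eqref{hyp}, with $CN$ in place of $N$. The weight $\omega$ is comparable to a constant on each ball of radius $2$, so $\mathcal M$ is bounded on $L^2(\omega)$. Lemma \ref{lem-Hed} therefore yields
\[
\int|v|^4\jp x^{n-3}\leq Ct^{-1+2/n}(Y+Z).
\]
Using this and \eqref{pi} in \eqref{YZ}, we find for $t\leq1$ that
\[
Y'+Z\leq CY+C\big(t^{-1+2/n}(Y+Z)\big)^{1/2}Y^{1/2}\leq\tfrac12Z+Ct^{-1+2/n}Y.
\]
The coefficient $t^{-1+2/n}$ is integrable at $0$, and $Y(0)\leq C$ by \eqref{w}. This proves (ii).
\end{proof}

\section{Rotated Leray system: Regularity and decay estimates}\label{S4}

In this section we prove Theorem \ref{thm-apriori}. Let $u$ be as in that theorem, and write $U=V+W$ with $V=v(\cdot,1)$ and $W=w(\cdot,1)$. By Section \ref{S3},
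\begin{equation}\label{VW}
\|V\|_2\leq C,\qquad |W(y)|\leq C\jp y^{-1}.
\end{equation}
By \eqref{RSS},
\begin{equation}\label{Escale}
E(u(t);x,r)=E\big(U;\,Q_t^Tx/\sqrt t,\ r/\sqrt t\big).
\end{equation}

\subsection{Upper bound for the Bernoulli function}

\begin{proposition}\label{prop-Bern}
There is $\Lambda=\Lambda(n,M,A)$ such that $\Psi:=\Lambda-\Phi\geq1$ in $\R^n$.
\end{proposition}

\begin{proof}
We first check \eqref{Bern}. The identities
\[
U\cdot\nabla U=\Omega U+\tfrac12\nabla|U|^2,\qquad
Sy\cdot\nabla U+S^TU=\Omega Sy+\nabla(Sy\cdot U)
\]
turn \eqref{Leray} into $\Omega b+\nabla\Phi=\Delta U$. Since $\Omega$ is antisymmetric, $b\cdot\Delta U=b\cdot\nabla\Phi$. Moreover
\[
\partial_i\Omega_{ij}=-\Delta U_j,\qquad
\Omega_{ij}\partial_ib_j=-\tfrac12|\Omega|^2+\tfrac12A:\Omega.
\]
Taking the divergence of $\Omega b+\nabla\Phi=\Delta U$ now gives \eqref{Bern}.

The right side of \eqref{Bern} is nonpositive where $|\Omega|\geq|A|$. It is therefore bounded above by $F=C\min(1,|\nabla U|)$. By \eqref{energy}, there is $t_0\in(1,2)$ with $\|\nabla v(t_0)\|_2\leq C$. Together with \eqref{w}, this gives
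\[
\int\min\big(1,|\nabla u(t_0)|\big)^{2n}\leq C\int|\nabla v(t_0)|^2+C\int|\nabla w(t_0)|^{2n}\leq C.
\]
By \eqref{RSS} it follows that $\|F\|_{2n}+\|F\|_\infty\leq C$.

Finally, $U\otimes U\in W^{1,2n}$. Hence $P\in W^{1,2n}$, and $P$ vanishes at infinity. By \eqref{bilinear}, $|U(y)|\leq C_0M|y|^{-1}+C_u|y|^{-2}$. Thus $\limsup_{|y|\to\infty}\Phi\leq C_0M|S|$, a bound which does not involve $\|u\|_X$. Lemma \ref{lem-max} completes the proof.
\end{proof}

\subsection{Monotonicity formula}

Fix $y_0\in\R^n$. Write $z=y-y_0$, $\ell=\jp{y_0}$ and
\[
\mu(r)=r^{2-n}\int_{B_r(y_0)}\big(|U|^2+\Psi\big),\qquad
\mu^*(\rho)=\sup_{0<r\leq\rho}\mu(r)+\int_{B_\rho(y_0)}\frac{\Psi}{|z|^{n-2}}.
\]
These quantities are finite because $U$ and $\Psi$ are smooth.

\begin{lemma}\label{lem-mono}
For $0<\rho\leq1$,
\begin{align}
\mu^*(\rho)&\leq C\mu(\rho)+C\ell^2\rho^2,\label{mono1}\\
\mu^*(\rho)&\leq C\rho^{2-n}\int\frac{|V|^2}{\jp z^{n}}+C\rho+C\ell^2\rho^2.\label{mono2}
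\end{align}
\end{lemma}

\begin{proof}
Put $\tilde P=P-\Lambda=-\Psi-\frac12|U|^2+Sy\cdot U$. The field $\dive(U\otimes U+\tilde PI)$ is divergence free, so its scalar product with $z$ has integral zero on $B_r(y_0)$. After an integration by parts this reads
\[
\int_{B_r(y_0)}\big(|U|^2+n\tilde P\big)=r\int_{\partial B_r(y_0)}\big(U_\nu^2+\tilde P\big),
\qquad U_\nu=U\cdot\frac z{|z|}.
\]
Consequently, the function
\begin{align*}
m(r)&=-r^{2-n}\int_{B_r(y_0)}\big(|U|^2+n\tilde P\big)\\
&=r^{2-n}\int_{B_r(y_0)}\Big(\frac{n-2}2|U|^2+n\Psi-nSy\cdot U\Big)
\end{align*}
satisfies
\begin{equation}\label{mprime}
m'(r)=r^{2-n}\int_{\partial B_r(y_0)}\big((n-2)U_\nu^2+2\Psi-2Sy\cdot U\big).
\end{equation}
On $B_2(y_0)$ we have $|Sy|\leq C\ell$. By Young's inequality, there is $c>0$ such that
\begin{equation}\label{mmu}
c\mu(r)-C\ell^2r^2\leq m(r)\leq C\mu(r)+C\ell^2r^2\qquad(r\leq2).
\end{equation}
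A dyadic decomposition gives $\int_{B_\rho(y_0)}|U||z|^{2-n}\leq C\rho\,\mu^*(\rho)^{1/2}$. Integrating \eqref{mprime}, we obtain for $r\leq\rho\leq2$
\[
c\mu(r)+2\int_{r<|z|<\rho}\frac{\Psi}{|z|^{n-2}}\leq m(\rho)+C\ell^2\rho^2+C\ell\rho\,\mu^*(\rho)^{1/2}.
\]
We take the supremum in $r$ of each term on the left and absorb the last term on the right. The result is
\begin{equation}\label{mono0}
c\mu^*(\rho)\leq m(\rho)+C\ell^2\rho^2\qquad(\rho\leq2),
\end{equation}
with a smaller $c>0$. By \eqref{mmu}, this implies \eqref{mono1}.

For \eqref{mono2}, apply \eqref{mono0} at the radius $s\rho$ and average in $s$ against a fixed smooth probability density supported in $(1,2)$. Since $\mu^*$ is nondecreasing, we get
\[
c\mu^*(\rho)\leq-\rho^{2-n}\int\big(|U|^2+nP\big)\varphi(z/\rho)+C\ell^2\rho^2
\]
with a fixed $\varphi\in C_c^\infty(B_2)$. Now $P=\mathcal R_i\mathcal R_j(U_iU_j)$ and $|\mathcal R_i\mathcal R_j\varphi|\leq C\jp\cdot^{-n}$. So the first term on the right is at most
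\[
C\rho^2\int\frac{|U|^2}{(\rho+|z|)^n}\leq C\rho^{2-n}\int\frac{|V|^2}{\jp z^n}+C\rho\int\frac{|W|^2}{|z|^{n-1}}.
\]
The last integral is bounded uniformly in $y_0$ by \eqref{VW}.
\end{proof}

\subsection{Smallness of the local energy}

We begin with the far field.

\begin{proposition}\label{prop-far}
We have $E(U;y_0,r)\leq C$ for all $y_0$ and all $r>0$. Moreover,
\begin{equation}\label{far}
E(U;y_0,r)\leq C\ell^{-2/n}+Cr^2\ell^{-2}\qquad\text{for }0<r\leq\ell/2,\quad \ell=\jp{y_0}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{VW},
\begin{equation}\label{crude}
E(U;y_0,r)\leq Cr^{2-n}+C\qquad(r>0).
\end{equation}
Take first $\rho=\ell^{-2/n}$. We use \eqref{crude} for $r\geq\rho$, and \eqref{mono2} with \eqref{VW} for $r\leq\rho$. This gives
\[
E(U;y_0,r)\leq C\ell^{2-4/n}\qquad(r>0).
\]
By \eqref{Escale}, hypothesis \eqref{hyp} holds. Proposition \ref{prop-energy}(ii) then yields $\int\jp y^{n-1}|V|^2\leq C$. Since $\ell\leq C\jp y\jp z$, we conclude that
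\[
\int\frac{|V|^2}{\jp z^n}+\int_{B_{\ell/2}(y_0)}|V|^2\leq C\ell^{1-n}.
\]
Now take $\rho=\ell^{-1-1/n}$, so that $\rho^{2-n}\ell^{1-n}=\ell^2\rho^2=\ell^{-2/n}$. For $r\leq\rho$, estimate \eqref{far} follows from \eqref{mono2}. For $\rho\leq r\leq\ell/2$, it follows from the last display and the bound $|W|\leq C/\ell$ on $B_{\ell/2}(y_0)$. The uniform bound is a consequence of \eqref{far} and \eqref{crude}.
\end{proof}

On bounded sets we use the dissipative term in \eqref{Bern}.

\begin{proposition}\label{prop-small}
For every $\varepsilon>0$ there is $\delta=\delta(n,M,A,\varepsilon)\in(0,1)$ such that
\[
E(U;y_0,r)\leq\varepsilon\qquad\text{whenever } 0<r\leq\delta(1+|y_0|).
\]
\end{proposition}

\begin{proof}
By \eqref{far}, it suffices to consider $|y_0|\leq R_\varepsilon$ for some $R_\varepsilon=R_\varepsilon(n,M,A)$. In this proof constants may depend on $R_\varepsilon$. Let $\theta,\eta\in(0,1)$ be chosen later.

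\emph{Step 1: a scale at which $\Psi$ is small.} By \eqref{mono2},
\[
\sum_{k\geq2}2^{k(n-2)}\int_{B_{2^{2-k}}(y_0)}\Psi\leq C\mu^*(1)\leq C.
\]
Hence there is a radius $r\in[r_0,1/4]$, with $r_0=r_0(n,M,A,\varepsilon,\eta)>0$, such that
\begin{equation}\label{good}
\int_{B_{4r}(y_0)}\Psi\leq\eta\,r^{n-2}.
\end{equation}
Since $\Psi\geq1$, this forces $r\leq C\sqrt\eta$.

\emph{Step 2: the vorticity is small at this scale.} By \eqref{Bern}, we have $-\Delta\Psi+b\cdot\nabla\Psi\geq\frac14(|\Omega|^2-|A|^2)$. The square root is concave, so
\[
-\Delta\sqrt\Psi+b\cdot\nabla\sqrt\Psi\geq\frac{|\Omega|^2}{8\sqrt\Psi}-\frac{|A|^2}8.
\]
Test this with a standard cutoff $\zeta$ supported in $B_{4r}(y_0)$ and equal to $1$ on $B_{3r}(y_0)$. Proposition \ref{prop-far} gives $\|b\|_{L^2(B_{4r}(y_0))}\leq Cr^{n/2-1}$. By the Cauchy--Schwarz inequality and \eqref{good},
\[
\int_{B_{3r}(y_0)}\frac{|\Omega|^2}{\sqrt\Psi}
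\leq8\int\sqrt\Psi\Big(-\Delta\zeta-b\cdot\nabla\zeta+\frac n2\zeta\Big)+Cr^n
\leq C\sqrt\eta\,r^{n-3}.
\]
H\"older's inequality now yields
\[
\int_{B_{3r}(y_0)}|\Omega|^{4/3}
\leq\Big(\int_{B_{3r}(y_0)}\frac{|\Omega|^2}{\sqrt\Psi}\Big)^{2/3}\Big(\int_{B_{3r}(y_0)}\Psi\Big)^{1/3}
\leq C\eta^{2/3}r^{n-8/3}.
\]
Thus the vorticity $\hat\Omega$ of $\hat U(x)=rU(y_0+rx)$ satisfies $\|\hat\Omega\|_{L^{4/3}(B_3)}\leq C\sqrt\eta$.

\emph{Step 3: the energy is small at all smaller scales.} We have $\Delta\hat U=\dive\hat\Omega$. Write $\hat U=U_1+U_2$, where $U_1=\Delta^{-1}\dive(\mathbf 1_{B_3}\hat\Omega)$. The Calder\'on--Zygmund inequality gives $\|U_1\|_{W^{1,4/3}(B_3)}\leq C\sqrt\eta$. The field $U_2$ is harmonic in $B_3$ and bounded in $L^1(B_3)$, so $|\nabla U_2|\leq C$ on $B_2$.

The uniform bound of Proposition \ref{prop-far} is scale invariant, so it holds for $\hat U$. Lemma \ref{lem-Hed} gives
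\[
|\hat U|^2\leq C\big(1+\mathcal M(\nabla U_1)\big)\quad\text{on }B_1.
\]
We integrate over $B_\theta$ and use the maximal theorem in $L^{4/3}$. Together with \eqref{good}, this gives $\mu(\theta r)\leq C\theta^2+C\theta^{2-n}\sqrt\eta$. By \eqref{mono1},
\[
\sup_{0<s\leq\theta r}E(U;y_0,s)\leq C\theta^2+C\theta^{2-n}\sqrt\eta.
\]
Choose first $\theta$ and then $\eta$ so that the right side is at most $\varepsilon$. Any $\delta\leq\theta r_0/(1+R_\varepsilon)$ then works for $|y_0|\leq R_\varepsilon$.
\end{proof}

\subsection{Pointwise estimate}

The last step is a local version of the theory of small solutions in Morrey spaces \cite{Kato92}.

\begin{proof}[Proof of Theorem \ref{thm-apriori}]
Let $\varepsilon>0$. By \eqref{Escale} and Propositions \ref{prop-far} and \ref{prop-small},
\begin{equation}\label{morrey}
E(u(s);x,r)\leq C\quad(r>0),\qquad E(u(s);x,r)\leq\varepsilon\quad\big(r\leq\delta\varrho(x,s)\big).
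\end{equation}
Fix $(x,t)$ and put $d=\varrho(x,t)$ and $\tau=\min(t,d^2/4)$. Then $\varrho(x,s)\geq d/2$ for $t-\tau<s\leq t$. By \eqref{mild} and \eqref{Oseen},
\[
|u(x,t)|\leq|e^{\tau\Delta}u(t-\tau)|(x)+C_n\int_0^\tau\!\!\int_{\R^n}\frac{|u(x-z,t-\sigma)|^2}{(|z|+\sqrt\sigma)^{n+1}}\dd z\dd\sigma.
\]
The first term is at most $C/d$. If $\tau=t$ this is \eqref{bilinear}, and if $\tau=d^2/4<t$ it follows from the first bound in \eqref{morrey}.

We split the inner integral at $|z|=\delta d/4$. By a dyadic decomposition and \eqref{morrey}, the outer part is at most $C(\delta d)^{-3}$ and the inner part is at most $C_n\varepsilon\sigma^{-3/2}$. In the inner region $|u|\leq4\|u\|_X/d$, so the inner part is also at most $C_n\|u\|_X^2d^{-2}\sigma^{-1/2}$. Since
\[
\int_0^\infty\min\big(\varepsilon\sigma^{-3/2},\ k^2\sigma^{-1/2}\big)\dd\sigma=4k\sqrt\varepsilon\qquad(k\geq0),
\]
we arrive at
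\[
d\,|u(x,t)|\leq C\delta^{-3}+C_n\sqrt\varepsilon\,\|u\|_X.
\]
Fix $\varepsilon=\varepsilon(n)$ with $C_n\sqrt\varepsilon\leq\frac12$ and take the supremum over $(x,t)$. As $\|u\|_X$ is finite, we get $\|u\|_X\leq2C\delta^{-3}$.
\end{proof}

\section{Existence}\label{S5}

\subsection{Invariant solutions}

We need one lemma on the degree and one on limits of groups.

\begin{lemma}\label{lem-degree}
Let $\G\subset\mathbb G$ be a subgroup containing an element with factor $\lambda>1$. Let $u_0\in\D_M$ be $\G$-invariant, and let $L>0$. Then at least one of the following holds.
\begin{enumerate}
\item[\rm(a)] There is a $\G$-invariant mild solution with datum $u_0$ and $\|u\|_X<L$.
\item[\rm(b)] For some $\theta\in[0,1]$ there is a $\G$-invariant mild solution with datum $\theta u_0$ and $\|u\|_X=L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_\G$ be the closed subspace of $\G$-invariant fields in $X$. On $X_\G$, the norm equals the supremum of $\varrho|u|$ over $\R^n\times[1,\lambda^2]$. On this strip $\varrho|\B(u,u)|\leq C_0\lambda\varrho^{-1}\|u\|_X^2$, by \eqref{bilinear}. Together with Lemma \ref{lem-kernel}(iii), this shows that
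\[
(\theta,u)\mapsto\theta e^{t\Delta}u_0+\B(u,u)
\]
is a continuous compact map from $[0,1]\times X_\G$ to $X_\G$. If (b) fails, the Leray--Schauder degree of the fixed point problem on the ball of radius $L$ does not depend on $\theta$. For $\theta=0$ the only fixed point is $0$, by Proposition \ref{prop-energy}(i). Its index is $1$ because the map is quadratic. Hence there is a fixed point for $\theta=1$.
\end{proof}

\begin{lemma}[Compactness lemma]\label{lem-groups}
Let $\G_j\subset\mathbb G$ be subgroups containing elements $g_j$ with factors $\lambda_j>1$, where $\lambda_j\to1$. After passing to a subsequence, there is a matrix $A=-A^T$ such that, for each $s\in\R$, the element $(e^s,e^{sA})$ is the limit of a sequence $h_j\in\G_j$.
\end{lemma}

\begin{proof}
By a diagonal argument over a countable dense subset of $\mathbb G$, we may assume that the $1$-Lipschitz functions $\operatorname{dist}(\cdot,\G_j)$ converge pointwise. Let $\G_\infty$ be the zero set of the limit. It is closed, it consists of the limits of sequences $h_j\in\G_j$, and it contains every accumulation point of such a sequence. In particular it is a closed subgroup, and hence a Lie subgroup, of $\mathbb G$.

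Given $\lambda>0$, choose integers $k_j$ with $\lambda_j^{k_j}\to\lambda$. Since $O(n)$ is compact, the sequence $g_j^{k_j}$ has an accumulation point. Thus $\G_\infty$ contains elements of every factor. It has at most countably many connected components, so the factor is not constant on the identity component. Its Lie algebra therefore contains an element $(1,A)\in\R\times\mathfrak{so}(n)$, and $(e^s,e^{sA})\in\G_\infty$ for all $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
It suffices to find $\lambda_*$ and $K$ for which there is an invariant mild solution with $\|u\|_X\leq K$. Such a solution is smooth, and the second bound in \eqref{main-bound} follows from \eqref{bilinear} after enlarging $K$.

Suppose that no such constants exist. Then for each $j\geq1$ there are a subgroup $\G_j$, containing an element with factor $\lambda_j\in(1,1+1/j)$, and a $\G_j$-invariant datum $u_{0,j}\in\D_M$ which has no $\G_j$-invariant mild solution of norm at most $j$. Pass to the subsequence of Lemma \ref{lem-groups}, and let $A$ be the matrix it provides. With $K_A$ from Theorem \ref{thm-apriori}, put
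\[
L=\max(K_A,C_0M)+1.
\]
For $j\geq L$, alternative (a) of Lemma \ref{lem-degree} fails. Hence there is a $\G_j$-invariant mild solution $u_j$ with datum in $\D_M$ and $\|u_j\|_X=L$.

By Lemma \ref{lem-kernel}(iii), a subsequence of $u_j$ converges locally uniformly to a mild solution $u\in X$ with datum in $\D_M$. If $h_j\in\G_j$ and $h_j\to h$, then $h_j\cdot u_j=u_j$ implies $h\cdot u=u$. So $u$ is rotated self-similar with generator $A$, and Theorem \ref{thm-apriori} gives $\|u\|_X\leq K_A<L$.

On the other hand, no norm is lost in the limit. By invariance, $\|u_j\|_X$ is the supremum of $\varrho|u_j|$ over $\R^n\times[1,4]$. On this strip, \eqref{bilinear} gives
\[
\varrho|u_j|\leq C_0M+\frac{2C_0L^2}{|x|}\leq L-\frac12\qquad\text{for }|x|\geq4C_0L^2.
\]
The supremum $L$ is therefore attained in a fixed compact set. Hence $\|u\|_X\geq L$, which is a contradiction.
\end{proof}

\subsection{Solutions without symmetry}

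\begin{proof}[Proof of Theorem \ref{thm-local}]
Fix $g=(\lambda,Q)\in\G$ with $\lambda>1$. Constants may now depend on $u$, $a$ and $g$. Note that $\|g\cdot\xi\|_{2n}=\lambda^{1/2}\|\xi\|_{2n}$ for fields $\xi$ on $\R^n$. We look for $\tilde u=u+h+z$, where $h=e^{t\Delta}a$.

\emph{Step 1: the map over one period.} Let $h_j=g^{-j}\cdot h$ for $j\geq0$. Then $\|h_j(t)\|_\infty\leq C\lambda^{-j}$ and $\|h_j(t)\|_{2n}\leq C$. For divergence-free $\xi\in L^{2n}$, consider on $[1,\lambda^2]$ the equation
\[
z_j(t)=e^{(t-1)\Delta}\xi-\int_1^te^{(t-s)\Delta}\PP\dive\big[(u+h_j+z_j)^{\otimes2}-u^{\otimes2}\big]\dd s.
\]
Its linear part, with coefficient $u$, is a Volterra equation and is uniquely solvable in $C([1,\lambda^2];L^{2n})$. The terms without $z_j$ are $O(\lambda^{-j})$ in $L^{2n}$. The quadratic term is controlled because $e^{\tau\Delta}\PP\dive$ maps $L^n$ to $L^{2n}$ with norm $C\tau^{-3/4}$. So for large $j$ and small $\xi$, the contraction principle gives a solution with $\|z_j(t)\|_{2n}\leq C(\|\xi\|_{2n}+\lambda^{-j})$, and
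\[
g\cdot\big(z_j(\lambda^2)\big)=\T\xi+N_j(\xi).
\]
Here $\T$ is the solution operator of the linear part, followed by $g$. The remainder satisfies $\|N_j(0)\|_{2n}\leq C\lambda^{-j}$, and its Lipschitz constant on a small ball of radius $r$ is at most $C(r+\lambda^{-j})$.

Since $u(s)$ is bounded and vanishes at infinity, the map
\[
\xi\mapsto e^{\tau\Delta}\PP\dive\big(u(s)\otimes\xi+\xi\otimes u(s)\big)
\]
is compact on $L^{2n}$, with norm at most $C\tau^{-1/2}$. By Duhamel's formula, $\T$ is a compact perturbation of $\xi\mapsto g\cdot e^{(\lambda^2-1)\Delta}\xi$, whose norm is at most $\lambda^{1/2}$. The spectrum of $\T$ in $\{|\zeta|>\lambda^{1/2}\}$ is therefore discrete. Choose $\kappa\in(\lambda^{1/2},\lambda)$ so that the circle $|\zeta|=\kappa$ avoids it. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the inside and the outside of this circle.

\emph{Step 2: matching the periods.} For sequences $(\xi_j)_{j\geq J}$, consider the system
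\[
\xi_j=\sum_{k>j}\T^{k-j-1}\Pi_-N_k(\xi_k)-\sum_{J<k\leq j}\T^{k-j-1}\Pi_+N_k(\xi_k).
\]
For some $\kappa_-<\kappa<\kappa_+$ we have $\|\T^m\Pi_-\|\leq C\kappa_-^m$ and $\|\T^{-m}\Pi_+\|\leq C\kappa_+^{-m}$ for all $m\geq0$. If $\|\xi_k\|_{2n}\leq\kappa^{-k}$, then $\kappa^k\|N_k(\xi_k)\|_{2n}\leq C(\kappa/\lambda)^k+C\kappa^{-k}$. Hence, for large $J$, the right side defines a contraction of the unit ball of the norm $\sup_j\kappa^j\|\xi_j\|_{2n}$. The fixed point satisfies $\xi_{j-1}=\T\xi_j+N_j(\xi_j)$ for $j>J$.

Let $T=\lambda^{-2J}$. For $j>J$, let $z_j$ be the solution of Step 1 with $\xi=\xi_j$, and define $z=g^j\cdot z_j$ on $[\lambda^{-2j},\lambda^{2-2j}]$. The recursion says that these pieces agree at the endpoints. Also $\|z(t)\|_{2n}\leq C(\lambda^{1/2}/\kappa)^j\to0$ as $t\to0$. Since $u$ is $g$-invariant, $z$ satisfies the Duhamel formula with the stress $(u+h+z)^{\otimes2}-u^{\otimes2}$ from every initial time $t_0>0$. We may let $t_0\to0$, because $\|u(t)\|_\infty\leq Kt^{-1/2}$. Thus $\tilde u=u+h+z$ is a mild solution with datum $u_0+a$. It satisfies $\|\tilde u(t)\|_{2n}\leq Ct^{-1/4}$, so it is smooth for $t>0$.

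\emph{Step 3: finite energy.} Suppose that $u_0+a\in L^2$. Write $\tilde u=f_1+f_2$ with $f_1=\mathbf 1_{B_1}u$. Then $f_1\in L^\infty_tL^2$ and $f_2\in L^\infty_tL^{2n}$. Since $|f_1|\leq Kt^{-1/12}|x|^{-5/6}\mathbf 1_{B_1}$ and $2n/(n-1)\leq3$,
\[
\|f_1\otimes\tilde u\|_2\leq\|f_1\|_{2n/(n-1)}\|\tilde u\|_{2n}\leq Ct^{-1/3}.
\]
Consequently
\[
\tilde u-\B(f_2,\tilde u)=e^{t\Delta}(u_0+a)+\B(f_1,\tilde u)\in C([0,T];L^2).
\]
The linear map $\B(f_2,\cdot)$ has norm at most $CT^{1/4}$ both on $C([0,T];L^2)$ and on $L^\infty_tL^2+L^\infty_tL^{2n}$. After decreasing $T$, the Neumann series shows that $\tilde u\in C([0,T];L^2)$. On each interval $[t_0,T]$ with $t_0>0$, $\tilde u$ is a bounded mild solution of finite energy, so it satisfies the energy equality there. Letting $t_0\to0$ completes the proof.
\end{proof}

\end{document}
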